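\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Nm}{Nm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title[Ranks of twists and isogeny classes]
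{Ranks of quadratic twists and isogeny classes\\ of elliptic curves with a point of order two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic curve, Quadratic twists, Mordell--Weil rank, Isogeny, Selmer group, Gowers norm}
\subjclass[2020]{11G05 (Primary), 11N32, 11N36}

\begin{document}

\begin{abstract}
We study whether an elliptic curve over $\Q$ is determined up to isogeny by its Mordell--Weil ranks over quadratic fields. We prove that it is for every curve $y^2=x(x^2+ax+b)$ such that none of $b$, $a^2-4b$ and $b(a^2-4b)$ is a square. We also prove that, for an arbitrary elliptic curve, these ranks detect the existence of a rational point of order two. Both results come from an unconditional construction of quadratic twists for which one given curve has positive rank and another has rank zero. The construction combines an average version of Schinzel's hypothesis with a reciprocity law attached to a pair of non-isogenous curves.
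\end{abstract}

\maketitle

\section{Introduction}

Isogenous elliptic curves have the same Mordell--Weil rank over every number field. The converse question goes back to Zarhin. Over $\Q$ it has a sharper form: if
\[
\rank E_1(F)=\rank E_2(F)\quad\text{for every quadratic field }F,
\]
must $E_1$ and $E_2$ be isogenous over $\Q$? In \cite{Kis04}, Kisilevsky showed that the parities of the analytic ranks over quadratic fields determine the conductor up to a square. The same holds for Mordell--Weil ranks if the $2$-primary parts of the relevant Tate--Shafarevich groups are finite. Parities cannot determine the isogeny class, because non-isogenous curves can have equal root numbers for all twists (see \S\ref{sec:example}). Selmer groups of a fixed level need not determine it either: Mazur--Rubin \cite{MR15} found non-isogenous curves whose $4$-Selmer groups agree for all twists. In this paper, we answer the question when $E_1$ is a generic curve with a point of order two and $E_2$ is arbitrary.

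All curves and isogenies are defined over $\Q$, and $E^D$ denotes the twist of $E$ by $\Q(\sqrt D)$. We call a curve with a rational point of order two \emph{generic} if it has a model
\[
y^2=x(x^2+ax+b),\qquad [\Q(\sqrt b,\sqrt{a^2-4b}):\Q]=4.
\]
This condition excludes only a thin set of pairs $(a,b)$, and it is invariant under quadratic twists.

\begin{thm}\label{Main1}
Let $E_1$ be a generic elliptic curve with a rational point of order two, and let $E_2$ be any elliptic curve over $\Q$. If $\rank E_1(F)=\rank E_2(F)$ for all but finitely many quadratic fields $F$, then $E_1$ and $E_2$ are isogenous.
\end{thm}

We deduce Theorem \ref{Main1} from the following quantitative statement.

\begin{thm}\label{Main2}
Let $E$ be an elliptic curve with $E(\Q)[2]\neq0$, and let $A$ be an elliptic curve which is not isogenous to $E$. Assume that either $A(\Q)[2]=0$ or $A$ is generic. Then there is a constant $C$ such that, for all large $Z$,
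\[
\#\{D\text{ square-free}\mid |D|\le Z,\ \rank E^D(\Q)\geq1,\ \Sel_{2^\infty}(A^D)\text{ is finite}\}\gg\frac{Z^{1/2}}{(\log Z)^{C}}.
\]
\end{thm}

\begin{cor}\label{Main3}
Let $E_1$ and $E_2$ be any elliptic curves over $\Q$ having the same rank over all but finitely many quadratic fields. Then $E_1$ has a rational point of order two if and only if $E_2$ has one.
\end{cor}

\begin{rem}
We do not settle the question for all pairs. Our results do not cover two curves without rational $2$-torsion, or two non-generic curves with rational $2$-torsion.
\end{rem}

As in Gouv\^ea--Mazur \cite{GM91}, we force a point on $E^D$ by taking for $D$ a value of a binary quartic form. In our case this form is the product of two linear forms and a quadratic form. Descent on $A^D$ then requires control of all prime factors of $D$. The combination of descent with prime values appears, under Schinzel's hypothesis, in the work of Colliot-Th\'el\`ene--Skorobogatov--Swinnerton-Dyer \cite{CSS98}. Unconditional versions for linear forms were given by Koymans--Pagano \cite{KP24} and Zywina \cite{Zyw25}. Building on Green--Sawhney \cite{GS24}, Achenjang--Woo \cite{AW26} recently obtained simultaneous prime values of linear forms and an imaginary quadratic norm form, and used them to construct twists of rank exactly two. We need real quadratic fields as well, together with non-abelian Frobenius conditions. We obtain these in Proposition \ref{Prop:primes} by allowing the norm to be a prime times a square. The proof is a dispersion argument of the kind used by Skorobogatov--Sofos \cite{SS23} for Schinzel's hypothesis on average, and its main input is a theorem of Leng \cite{Len22}.

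When $A(\Q)[2]=0$, we use the fact that twisting at primes $q$ with $\#\tilde A(\F_q)$ odd does not change the $2$-Selmer group \cite{MR10}. When $A$ is generic, there is a further difficulty. The curves $E$ and $A$ may be congruent modulo a high power of $2$, and then the point on $E^D$ itself produces Selmer classes for $A^D$, as in the theory of visibility of Cremona--Mazur \cite{CM00}. We show that the failure of such a congruence at some level, which Faltings' isogeny theorem guarantees, imposes a non-trivial linear condition on infinitely divisible Selmer classes.

\subsection*{Organization of the paper}
In \S\ref{sec:primes}, we prove the result on prime values and construct the twists of $E$. In \S\ref{sec:descent}, we recall descent by a $2$-isogeny and establish the linear condition just mentioned. In \S\ref{sec:proofs}, we prove Theorem \ref{Main2} and its consequences. In \S\ref{sec:example}, we work out an example.

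\section{Quadratic twists with controlled prime factors}\label{sec:primes}

In this section, we construct twists of $E$ which carry a rational point and ramify, apart from a prescribed set, at exactly three primes.

\subsection{Analytic preliminaries}

Put $\Lambda'(n):=\log n$ if $n$ is prime and $\Lambda'(n):=0$ otherwise. For $y\ge2$, put
\[
\Lambda_y(n):=\prod_{p<y}\Bigl(1-\frac1p\Bigr)^{-1}1_{p\nmid n}.
\]
Throughout this subsection, $N$ is a large integer and $Q:=\exp((\log N)^{1/10})$.

\begin{thm}[Leng \cite{Len22}]\label{Thm:Leng}
For every $B>0$, we have $\|\Lambda'-\Lambda_Q\|_{U^3[N]}\ll_B(\log N)^{-B}$.
\end{thm}

Leng states this for the von Mangoldt function. The higher prime powers change the Gowers norm by $O(N^{-c})$.

Let $L/\Q$ be a Galois extension with group $\mathfrak S_3$ and quadratic subfield $k$. For a prime $p$ unramified in $L$, let $t(p)$ be the trace of $\Frob_p$ in the two-dimensional irreducible representation. Thus $t(p)=2$ if $p$ splits completely, and $t(p)\in\{0,-1\}$ otherwise. Put $g(p):=t(p)\log p$ for these primes, and $g(n):=0$ for all other $n$.

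\begin{lem}\label{Lem:PNT}
There is $c>0$ such that $\sum_{n\in I}g(n)\ll N\exp(-c\sqrt{\log N})$ for every arithmetic progression $I\subset[1,N]$ of difference at most $\exp((\log N)^{1/4})$.
\end{lem}

\begin{proof}
Let $\phi$ be a non-trivial character of $\Gal(L/k)$. The twist of the two-dimensional representation by a Dirichlet character $\chi$ is induced from $\phi\cdot(\chi\circ\Nm_{k/\Q})$. This character is not real. Indeed, otherwise $\phi^2$ would be invariant under $\Gal(k/\Q)$, which inverts $\phi$. Hence its $L$-function has neither a pole nor an exceptional zero. The lemma follows from the classical zero-free region and prime number theorem \cite[Theorems 5.35 and 5.13]{IK04} and the orthogonality of characters.
\end{proof}

We also use Brun's pure sieve. Let $\cR\subset\Z^2$ be a box with sides of length $\asymp X$, where $N^{1/2}\le X\le N$. For each $p<Q$, let $\Omega_p\subset(\Z/p\Z)^2$ be a set of density $\rho_p\le4/p$. For $d\mid\prod_{p<Q}p$, let $1_d$ be the indicator function of the set of $n\in\Z^2$ lying in $\Omega_p$ for all $p\mid d$.

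\begin{lem}\label{Lem:Brun}
Put $m:=\lfloor(\log N)^{1/10}\rfloor$. The functions $\prod_{p<Q}(1-1_p)$ and $\sum_{\omega(d)<m}\mu(d)1_d$ differ by $O(X^2e^{-m})$ in $\ell^1(\cR)$. Moreover,
\[
\sum_{n\in\cR}\prod_{p<Q}(1-1_p(n))=\#\cR\prod_{p<Q}(1-\rho_p)+O(X^2e^{-m}).
\]
\end{lem}

\begin{proof}
By the Bonferroni inequalities, the difference is bounded by $\sum_{\omega(d)=m}1_d$. Every $d$ that occurs is at most $Q^m\le\exp((\log N)^{1/5})$, and $\sum_{n\in\cR}1_d(n)=\#\cR\prod_{p\mid d}\rho_p+O(dX)$. Both assertions now follow from
\[
\sum_{\omega(d)=m}\prod_{p\mid d}\rho_p\le\frac{(4\log\log Q+O(1))^m}{m!}\ll e^{-m}.\qedhere
\]
\end{proof}

\subsection{Prime values along squares}

Let $\theta$ be a quadratic algebraic integer with conjugate $\bar\theta$, and put $K:=\Q(\theta)$. Define linear forms $u,v$ on $K$ by
\[
\alpha=u(\alpha)-\theta v(\alpha),
\]
and write $\Nm$ for the norm of $K/\Q$.

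\begin{prop}\label{Prop:primes}
Let $M$ be a positive multiple of $6\theta\bar\theta(\theta-\bar\theta)^2$. Let $\cC\subset K\otimes\R$ be an open convex cone on which $u$, $v$ and $\Nm$ are positive. Let $\nu_0\in\Z[\theta]\cap\cC$ be such that $\ord_pu(\nu_0)$ and $\ord_pv(\nu_0)$ are smaller than $\ord_pM$ for all $p\mid M$.

Then there is a constant $C$ such that, for all large $X$, the following holds for $\gg X^2/\log X$ primes $p_3\in[X^2,2X^2]$. There is $\alpha=\gamma^2\nu\in\cC$, with $\gamma,\nu\in\Z[\theta]$, such that
\begin{enumerate}
\item $\gamma\equiv1$ and $\nu\equiv\nu_0\bmod M\Z[\theta]$;
\item the prime-to-$M$ part of $\nu\mathcal O_K$ is a prime ideal $\fp_3$ of norm $p_3$;
\item the prime-to-$M$ parts of $u(\alpha)$ and $v(\alpha)$ are distinct primes $p_1,p_2\in[X,X(\log X)^C]$.
\end{enumerate}
Given an $\mathfrak S_3$-extension $L/\Q$, we can also require that $p_1$ and $p_2$ do not split completely in $L$. If $K\not\subset L$, we can require the same of $p_3$.
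\end{prop}

\begin{proof}
We begin with an observation. Let $p\nmid M$. Then $\Z[\theta]/p=\mathcal O_K/p$ is reduced. The kernels of $u$ and $v$ on this ring are the lines spanned by the units $\theta$ and $1$. Hence
\begin{equation}\label{eq:ideal}
\text{neither $u$ nor $v$ vanishes on a non-zero ideal of $\Z[\theta]/p$.}
\end{equation}

\smallskip
\noindent\emph{Step 1: the choice of $\nu$.}
Write $\nu_0\mathcal O_K=\mathfrak a\mathfrak b$, where $\mathfrak b$ is the prime-to-$M$ part, and put $M':=M[\mathcal O_K:\Z[\theta]]$. By the Chebotarev density theorem, there are $\gg X^2/\log X$ primes $p_3\in[X^2,2X^2]$ which are norms of prime ideals $\fp_3$ in the narrow ray class of $\mathfrak b$ modulo $M'$. If $K\not\subset L$, then $\Gal(LK/K)\cong\mathfrak S_3$. The ray class then determines at most the sign of the Frobenius element, so we may assume that $p_3$ does not split completely in $L$.

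The ideal $\mathfrak a\fp_3$ has a generator $\nu\equiv\nu_0\bmod M'\mathcal O_K$ with $\nu/\nu_0$ totally positive. Multiplying by a totally positive unit congruent to $1$ modulo $M'$, we may assume that $\nu/(X\nu_0)$ lies in a fixed compact subset of the identity component of $(K\otimes\R)^\times$. Every element of this component is a square. Moreover, the lines spanned by the elements
\[
\gamma_*=c+Md\theta,\qquad c\equiv1\bmod M,\quad\gcd(c,d)=1,
\]
are dense. By compactness and the pigeonhole principle, there are a fixed $\gamma_*$ and a fixed closed rectangle $\Omega\subset\cC$, in the coordinates $u,v$, such that $\gamma_*^2\nu\in X\Omega$ for a positive proportion of the primes $p_3$. Both are taken from finite lists independent of $X$.

Let $\cB$ be the set of these elements $\gamma_*^2\nu$, one for each $p_3$. It is a subset of
\[
\cR:=X\Omega\cap(\nu_0+M\Z[\theta]),
\]
and $\#\cB\gg X^2/\log X$. No element of $\cB$ is divisible by a rational prime $p\nmid M$. We identify $\cR$ with a box in $\Z^2$ by $(n_1,n_2)\mapsto\nu_0+M(n_1+n_2\theta)$.

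\smallskip
\noindent\emph{Step 2: the weights.}
Put $\cL:=\log X$, $z:=\cL^3$ and $H:=\lceil z^r\rceil$, where $r\ge2$ is a large absolute constant. Write $\mathbb E_h$ for the average over the integers $H<h\le2H$, and put
\[
\gamma_h:=1+Mh+M\theta.
\]
Let $a_1,a_2$ be the parts of $u(\nu_0),v(\nu_0)$ composed of primes dividing $M$. For $\tau\in\cR$, define
\[
\ell_{1,h}(\tau):=u(\gamma_h^2\tau)/a_1,\qquad\ell_{2,h}(\tau):=v(\gamma_h^2\tau)/a_2.
\]
These are integral affine forms in $(n_1,n_2)$ whose linear coefficients are $O(H^2)$. Their values are prime to $M$. By \eqref{eq:ideal}, they are non-constant modulo every $p\nmid M$. Since $\gamma_h/(Mh)\to1$, we have $\gamma_h^2\tau\in\cC$ and $\ell_{i,h}(\tau)\asymp H^2X$. Choose an integer $N\asymp H^2X$ exceeding all these values, and define $Q$ as above.

Write $(f_1\otimes f_2)_h:=f_1(\ell_{1,h})f_2(\ell_{2,h})$, and put
\[
F_h:=(\Lambda'\otimes\Lambda'-g\otimes\Lambda'-\Lambda'\otimes g)_h,\qquad F_h^y:=(\Lambda_y\otimes\Lambda_y)_h.
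\]
Here $g:=0$ if no field $L$ is given.

Suppose that $F_h(\tau)>0$ for some $\tau=\gamma_*^2\nu\in\cB$. Then $p_i:=\ell_{i,h}(\tau)$ is prime for $i=1,2$. If $L$ is given, then also $t(p_1)+t(p_2)<1$, so neither prime splits completely in $L$. Put $\gamma:=\gamma_h\gamma_*$ and $\alpha:=\gamma^2\nu$. Comparing sizes shows that $p_1\nmid\Nm\alpha$, so $p_1\neq p_2$. Thus $\alpha$ has all the required properties.

It therefore suffices to prove the two estimates
\begin{gather}
\mathbb E_hF^z_h(\tau)\gg(\log z)^{-2}\quad\text{for every }\tau\in\cB,\label{eq:main}\\
\sum_{\tau\in\cR}\bigl|\mathbb E_h(F_h-F_h^z)(\tau)\bigr|^2\ll X^2\cL^{-2}.\label{eq:variance}
\end{gather}
Indeed, they give $\mathbb E_hF_h(\tau)>0$ for all but $o(X^2/\cL)$ elements $\tau\in\cB$.

\smallskip
\noindent\emph{Step 3: proof of \eqref{eq:main}.}
With $c=1+Mh$, we have
\[
u(\gamma_h^2\tau)=c^2u(\tau)+2cMu(\theta\tau)+M^2u(\theta^2\tau),
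\]
and similarly for $v$. By \eqref{eq:ideal}, these polynomials in $h$ are non-zero modulo every $p\nmid M$. Hence $\ell_{1,h}(\tau)\ell_{2,h}(\tau)$ is divisible by $p$ for at most four classes of $h$ modulo $p$. It is never divisible by a prime dividing $M$, and in particular not by $2$ or $3$. If $r$ is large enough, the fundamental lemma of the sieve \cite[Lemma 6.3]{IK04} gives $\gg H(\log z)^{-4}$ values of $h$ for which the product has no prime factor below $z$. This proves \eqref{eq:main}.

\smallskip
\noindent\emph{Step 4: proof of \eqref{eq:variance}.}
Let $G_h$ be obtained from $F_h$ by replacing $\Lambda'$ with $\Lambda_Q$. Then
\[
F_h-F_h^z=(F_h-G_h)-(g\otimes\Lambda_Q)_h-(\Lambda_Q\otimes g)_h+(F_h^Q-F_h^z).
\]
We treat each of the four terms $\Phi_h$ on the right separately, and expand the square.

Call $(h,h')$ \emph{regular} if the linear parts of
\[
(\lambda_1,\lambda_2,\lambda_3,\lambda_4):=(\ell_{1,h},\ell_{2,h},\ell_{1,h'},\ell_{2,h'})
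\]
are pairwise non-proportional. Their six determinants are then non-zero integers of size $O(H^4)$. If $(h,h')$ is not regular, then $\gamma_{h'}^2$ lies on one of the lines $\Q\theta^j\gamma_h^2$ with $|j|\le1$. Each such condition is a non-trivial equation of degree at most two in $h'$. Hence the irregular pairs contribute $O(X^2\cL^4/H)$, which is acceptable. It remains to show that $\sum_\cR\Phi_h\Phi_{h'}\ll X^2\cL^{-2}$ for every regular pair.

(i) Let $\Phi_h=F_h-G_h$. Then $\Phi_h\Phi_{h'}$ is a sum of $O(1)$ products $\prod_{j=1}^4f_j(\lambda_j)$. Here the $f_j$ are functions on $[1,N]$ of size $O(\cL)$, and at least one of them is $\Lambda'-\Lambda_Q$. Embed $[1,N]$ in $\Z/N'\Z$ for a prime $N'\in[8N,16N]$, and extend the $f_j$ by zero. The forms remain pairwise independent modulo $N'$.

The Fourier coefficients of the indicator function of $\cR$ have $\ell^1$-norm $O(\cL^2)$. Each character of $(\Z/N'\Z)^2$ can be absorbed by multiplying $f_1$ and $f_2$ by linear phases, which preserves their $U^3$-norms. By the generalized von Neumann inequality (cf.\ \cite{GT10}), the average of a product of four $1$-bounded functions along pairwise independent forms is at most the $U^3$-norm of any one of them. Therefore
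\[
\sum_\cR\Phi_h\Phi_{h'}\ll N^2\cL^5\|\Lambda'-\Lambda_Q\|_{U^3[N]}.
\]
Since $N\le X\cL^{O(1)}$, Theorem \ref{Thm:Leng} gives the required bound.

(ii) Let $\Phi_h=(g\otimes\Lambda_Q)_h$. The term $(\Lambda_Q\otimes g)_h$ is treated in the same way. We apply the first assertion of Lemma \ref{Lem:Brun} to $\Lambda_Q(\lambda_2)\Lambda_Q(\lambda_4)$, at a cost of $O(X^2\cL^4e^{-m})$. For each $d\le Q^m$, we fix the class of $(n_1,n_2)$ modulo $d$ and the value of $\lambda_3$. Then $\lambda_1$ runs over an arithmetic progression whose difference is non-zero and $O(dH^4)$. By Lemma \ref{Lem:PNT}, the total is
\[
\ll\cL^3Q^{3m}N^2\exp(-c\sqrt{\log N})\ll X^2\cL^{-2}.
\]

(iii) Let $\Phi_h=F_h^Q-F_h^z$. For $y,y'\in\{z,Q\}$, Lemma \ref{Lem:Brun} gives
\[
\sum_\cR F_h^yF_{h'}^{y'}=\#\cR\prod_{p<Q}\beta_p(y,y')+O(X^2\cL^4e^{-m}),
\]
where $\beta_p(y,y')$ is the mean of the factors at $p$ over $(\Z/p\Z)^2$. The product over $p<z$ does not depend on $(y,y')$, and it is $O((\log z)^4)$. For $p\geq z$, the number $\beta_p$ is $(1-1/p)^{-j}$ times the density of the complement of $j$ affine lines, where $j\in\{0,2,4\}$. It is $1+O(p^{-2})$ unless $p$ divides one of the six determinants. There are $O(1)$ such primes $p\ge z$, and for them $\beta_p=1+O(p^{-1})$. So the product over $p\geq z$ is $1+O(1/z)$. The four main terms cancel, and we obtain
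\[
\sum_\cR\Phi_h\Phi_{h'}\ll X^2(\log z)^4/z\ll X^2\cL^{-2}.\qedhere
\]
\end{proof}

\subsection{A family of twists of positive rank}\label{ss:family}

Consider the curve
\begin{equation}\label{eq:E}
E:y^2=f(x):=x(x-\theta)(x-\bar\theta),
\end{equation}
and use the model $Dy^2=f(x)$ for $E^D$. Let $S$ be a finite set of places containing $\infty$ and the primes dividing $6\theta\bar\theta(\theta-\bar\theta)^2$. Let $\Sigma_1,\Sigma_2,\Sigma_3$ be disjoint finite sets of primes outside $S$, with union $\Sigma$. Assume that each $q\in\Sigma_3$ splits in $K$, and fix a prime $\fq$ of $K$ above it.

\begin{cor}\label{Cor:family}
Let $n\ge1$. There is a constant $C$ such that, for all large $Z$, there are $\gg Z^{1/2}(\log Z)^{-C}$ square-free integers
\[
D=p_1p_2p_3\prod_{q\in\Sigma}q\le Z
\]
for which $E^D(\Q)$ contains a point $P$ of infinite order and the following hold.
\begin{enumerate}
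\item For $p\in S$, the number $D$ is a square in $\Q_p$ and $P\in nE^D(\Q_p)$. For $q\in\Sigma$, the number $D/q$ is a square in $\Q_q$.
\item We have $\ord_qx(P)<0$ for $q\in\Sigma_2$, and $x(P)\equiv\theta\bmod\fq$ for $q\in\Sigma_3$.
\item The primes $p_i$ lie outside $S$, and $p_3$ is the norm of a prime $\fp_3$ of $K$. For all characters $\chi$ of $G_\Q$ and $\chi'$ of $G_K$ which are unramified outside $S$ and have order dividing $6$,
\[
\chi(p_1)\prod_{q\in\Sigma_1}\chi(q)=\chi(p_2)\prod_{q\in\Sigma_2}\chi(q)=\chi'(\fp_3)\prod_{q\in\Sigma_3}\chi'(\fq)=1.
\]
\item If an $\mathfrak S_3$-extension $L/\Q$ is given, then $p_1$ and $p_2$ do not split completely in $L$. Neither does $p_3$ if $K\not\subset L$.
\end{enumerate}
\end{cor}

\begin{proof}
We prescribe $(u,v)$ locally. For finite $p\in S$, take $(u,v)=(1,\delta_p^6)$ with $\delta_p\in\Z_p$ small and non-zero. For $q\in\Sigma_1$, $\Sigma_2$, $\Sigma_3$, take respectively
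\[
(u,v)=(qc,1),\qquad(1,qc),\qquad(\theta+qc,1).
\]
Here $c\in\Z_q^\times$, and in the last case $\theta$ is regarded as an element of $K_\fq=\Q_q$. Exactly one of $u$, $v$ and $\Nm(u-\theta v)$ is divisible by $q$, and it has valuation one. We choose $c$ so that their product lies in $q\Q_q^{\times2}$.

Let $\cC=\{0<v<\epsilon u\}$ with $\epsilon$ small. Let $M$ be a large power of the product of the primes in $S\cup\Sigma$, and let $\nu_0\in\Z[\theta]\cap\cC$ agree with the local data modulo $M$. For $\alpha=u-\theta v$ as in Proposition \ref{Prop:primes}, let $D$ be the square-free part of $uv\Nm\alpha$. Since $f(u/v)=uv\Nm(\alpha)/v^4$, there is $P\in E^D(\Q)$ with $x(P)=u/v$ and $2P\ne O$. For $i=1,2$, inertia at $p_i$ acts by $-1$ on the prime-to-$p_i$ torsion of $E^D$. Hence $E^D(\Q)_{\rm tors}$ is killed by $2$, and $P$ has infinite order.

At each $p\in S$, the elements $u$, $v$, $\alpha$ and $\nu$ are local sixth powers, and $P$ is close to the origin of $E^D(\Q_p)\cong E(\Q_p)$. This gives (1). Artin reciprocity applied to $u$, $v$ and $\nu$ gives (3). Properties (2) and (4) hold by construction. Finally, $D\le X^4(\log X)^{O(1)}$, and $D$ determines its largest prime factor $p_3$. This gives the count.
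\end{proof}

\section{Descent by a $2$-isogeny}\label{sec:descent}

In this section, $A$ is a generic curve. Put
\[
A_0:=A:y^2=x(x^2+ax+b_0),\qquad A_1:y^2=x(x^2-2ax+b_1),\qquad b_1:=a^2-4b_0,
\]
with $a,b_0\in\Z$. These curves are linked by dual $2$-isogenies whose kernels are generated by $R_i:=(0,0)\in A_i$. We have $\Q(A_i[2])=\Q(\sqrt{b_{1-i}})$. Let $E$ and $S$ be as in \S\ref{ss:family}, and assume that $S$ contains the primes dividing $b_0b_1$.

\subsection{Local conditions}\label{ss:local}

The facts in this subsection are standard (cf.\ \cite{Kla17}). The Kummer map followed by the Weil pairing with $R_i$ gives a homomorphism
\[
\kappa_i:A_i^d(\Q_p)\to H^1(\Q_p,\mu_2)=\Q_p^\times/\Q_p^{\times2}.
\]
It sends $R_i$ to $b_i$, and any other rational point $(e,0)$ of $A_i[2]=A_i^d[2]$ to $de$. Let $W_{i,p}(d)$ be its image. By local duality, $W_{0,p}(d)$ and $W_{1,p}(d)$ are orthogonal complements for the Hilbert symbol. If $p\notin S$ and $\ord_pd$ is even, both are the group of unit classes.

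Now let $q\notin S$, let $\ord_qd$ be odd, and let $B$ be one of $E,A_0,A_1$. The group $B^d(\Q_q)$ consists of the points of $B(\Q_q(\sqrt d))$ on which conjugation acts by $-1$. Their reductions are killed by $2$. Hence reduction gives
\begin{equation}\label{eq:local}
B^d(\Q_q)=B(\Q_q)[2]\oplus(\text{a pro-$q$ group}).
\end{equation}
Thus $W_{i,q}(d)$ is generated by $b_i$ if $b_{1-i}$ is a non-residue modulo $q$. If $b_{1-i}$ is a residue, it is generated by $b_i$ and a class of odd valuation. We single out two kinds of primes.
\begin{itemize}
\item We call $q$ \emph{neutral} if $b_0$ and $b_1$ are both non-residues. Then $W_{0,q}(d)$ and $W_{1,q}(d)$ are again the group of unit classes.
\item We say that $q$ has \emph{type $i$} if $b_i$ is a residue and $b_{1-i}$ is not. Then $W_{i,q}(d)$ is trivial and $W_{1-i,q}(d)=\Q_q^\times/\Q_q^{\times2}$.
\end{itemize}

Let $V_i(D)\subset\Q^\times/\Q^{\times2}$ be the Selmer group defined by the conditions $W_{i,p}(D)$. For a finite set $\Sigma$ of primes outside $S$, let $V_i[\Sigma]$ be the group defined by $W_{i,q}(q)$ for $q\in\Sigma$ and by $W_{i,p}(1)$ at all other places. Both groups contain $b_i$.

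\begin{lem}\label{Lem:step}
Consider a pair $(V_0,V_1)$ of such groups, and impose the conditions of a ramified twist at one more prime $q\notin S$. If $q$ is neutral, nothing changes. If $q$ has type $i$, there are two cases.
\begin{enumerate}
\item[(a)] If $V_i$ contains a non-residue modulo $q$, then $V_i$ is replaced by its subgroup of residues and $V_{1-i}$ is unchanged.
\item[(b)] Otherwise, $V_i$ is unchanged and $V_{1-i}$ is replaced by a group containing it with index two.
\end{enumerate}
\end{lem}

\begin{proof}
Remove the conditions at $q$. By Poitou--Tate duality \cite[Theorem I.4.10]{Mil06}, the images $U_0,U_1\subset\Q_q^\times/\Q_q^{\times2}$ of the resulting groups are orthogonal complements. The group of unit classes is its own orthogonal complement. So $U_i$ contains the non-trivial unit class if and only if $U_{1-i}$ contains no class of odd valuation.
\end{proof}

We will apply case (a) as follows.

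\begin{lem}\label{Lem:cut}
Let $U\subset\Q^\times/\Q^{\times2}$ be a finite subgroup with $b_i\in U$ and $b_{1-i}\notin U$, and let $c\notin U$. Then there are infinitely many primes of type $i$ modulo which $c$ is a non-residue and all elements of $U$ are residues.
\end{lem}

\begin{proof}
Any two non-zero vectors of an $\F_2$-vector space lie outside a common hyperplane. Apply this to $b_{1-i}$ and $c$ modulo $U$, and use the Chebotarev density theorem.
\end{proof}

Let $s(D)$ be the $\Z_2$-corank of $\Sel_{2^\infty}(A^D)$, and put
\[
e(D):=\dim V_0(D)+\dim V_1(D)-2.
\]
Let $\widetilde V_i(D)\subset V_i(D)$ be the image of $\mathcal S_i:=\varprojlim_k\Sel_{2^k}(A_i^D)$.

\begin{lem}\label{Lem:corank}
If $D$ is square-free and has a prime factor outside $S$, then
\[
s(D)=\dim\widetilde V_0(D)+\dim\widetilde V_1(D)-2,\qquad s(D)\equiv e(D)\bmod2.
\]
\end{lem}

\begin{proof}
By \eqref{eq:local}, we have $\mathcal S_i\cong\Z_2^{s(D)}\oplus\langle R_i\rangle$. The quotient of $H^1(\Q_p,T_2A_i^D)$ by the Kummer image is torsion-free for every $p$. Hence $\widetilde V_i(D)$ is the cokernel of the map $\mathcal S_{1-i}\to\mathcal S_i$ induced by the isogeny. These two maps kill the torsion subgroups, and their composite is multiplication by $2$. The product of the orders of their cokernels is therefore $2^{s(D)+2}$.

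For the congruence, use the exact sequence
\[
0\to\Z/2\Z\to V_1(D)\to\Sel_2(A^D)\to V_0(D).
\]
The Cassels pairing induces a non-degenerate alternating form on the cokernel of the last map \cite{Cas62,Cas65}, so $e(D)\equiv\dim\Sel_2(A^D)-1\bmod 2$. The same pairing gives $s(D)\equiv\dim\Sel_2(A^D)-1\bmod 2$.
\end{proof}

\subsection{A reciprocity law}

The two isogenies give a chain of Galois-stable lattices $\cdots\supset T_j\supset T_{j+1}\supset\cdots$ in the rational $2$-adic Tate module of $A$. It has the following properties, where the indices of $A_j$, $R_j$, $b_j$ and $V_j$ are read modulo $2$:
\begin{itemize}
\item $T_{j+2}=2T_j$, and $T_j$ is isomorphic to the $2$-adic Tate module of $A_j$;
\item $T_{j+1}/T_{j+2}$ is the subgroup $\langle R_j\rangle$ of $T_j/T_{j+2}=A_j[2]$.
\end{itemize}
Let $T_E$ be the $2$-adic Tate module of $E$, and put $H_j:=\Hom_{\Z_2}(T_E,T_j)$. Every quotient $H_j/H_{j+1}$ is the Galois module $\Hom(E[2],\F_2)$.

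We say that $\psi\in H_0\otimes\Q_2$ has \emph{level $j$} if $\sigma\psi\sigma^{-1}-\psi\in H_{j+1}$ for all $\sigma\in G_\Q$. Reducing modulo $H_{j+2}$, we then obtain a cocycle
\[
\sigma\longmapsto\eta_\sigma\in\Hom(E[2],\F_2),
\]
which vanishes on the inertia groups outside $S$. Put $R_\theta:=(\theta,0)\in E[2]$. Since $E[2]$ is the permutation module on $R_\theta$ and its conjugate, Shapiro's lemma identifies the class of $\eta$ with the character
\[
\bar\eta:G_K\to\F_2,\qquad\bar\eta(\sigma):=\eta_\sigma(R_\theta).
\]

For a prime $q\notin S$ dividing a square-free integer $D$, and for $P\in E^D(\Q)$, let $P_q\in E(\Q_q)[2]$ be the first component of $P$ in \eqref{eq:local}.

\begin{prop}\label{Prop:reciprocity}
Let $\psi$ have level $j$. There is a power $n$ of $2$ with the following property. Let $D$ be square-free and prime to $S$, and let $P\in E^D(\Q)$ lie in $nE^D(\Q_p)$ for all $p\in S$. Then
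\begin{equation}\label{eq:reciprocity}
\sum_{q\mid D}\eta_{\Frob_q}(P_q)\ord_q(c)=0\quad\text{in }\F_2
\end{equation}
for every $c\in\widetilde V_j(D)$.
\end{prop}

\begin{proof}
Choose $n=2^k\ge2$ with $\psi\in H_{j-2k}$, and identify $T_{j-2k}$ with the Tate module of $B:=A_j$. Then $\psi$ induces a homomorphism $E[2n]\to B[2n]$ such that
\begin{equation}\label{eq:defect}
\sigma\psi(t)-\psi(\sigma t)=\eta_\sigma(n\sigma t)R_j\qquad(t\in E[2n]).
\end{equation}
In particular, $\psi$ gives an equivariant map $E^D[n]\to B^D[n]$. Let $\xi\in H^1(\Q,B^D[n])$ be the image of the Kummer class of $P$. Let $\tilde c\in\Sel_n(B^D)$ lift $c$, and let $Y_p\in B^D(\Q_p)$ represent it at $p$. Then $\kappa_j(Y_p)=c$. The local Tate pairings $\langle\xi,\tilde c\rangle_p$ sum to zero. For $p\in S$, the class $\xi$ is locally trivial. For $p\notin S$ not dividing $D$, both classes are unramified. So only the primes $q\mid D$ contribute.

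Fix such a prime, and choose $t\in E[2n]$ with $nt=P_q$. Let $\chi_D$ be the quadratic character of $\Q(\sqrt D)$. By \eqref{eq:local} and \eqref{eq:defect}, the restriction of $\xi$ to $G_{\Q_q}$ is represented by
\[
\sigma\longmapsto\psi\bigl(\chi_D(\sigma)\sigma t-t\bigr)=\bigl(\chi_D(\sigma)\sigma\psi(t)-\psi(t)\bigr)+\eta_\sigma(P_q)R_j.
\]
The first term on the right is a coboundary in $B^D(\overline\Q_q)$. Hence the image of $\xi$ in $H^1(\Q_q,B^D)$ comes from the unramified character $\sigma\mapsto\eta_\sigma(P_q)$, regarded as an element of $H^1(\Q_q,\langle R_j\rangle)$.

Now $\langle\xi,\tilde c\rangle_q$ is the Tate pairing of this image with $Y_q$. It therefore equals the cup product of the unramified character with $\kappa_j(Y_q)=c$. This cup product has invariant $\frac12\eta_{\Frob_q}(P_q)\ord_q(c)$, which proves \eqref{eq:reciprocity}.
\end{proof}

The next proposition is the only place where we use that $E$ and $A$ are not isogenous.

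\begin{prop}\label{Prop:obstruction}
Assume that $K=\Q(\sqrt{b_1})$ and that $E$ is not isogenous to $A$. Then there is an element $\psi$ of some level $j$ whose character $\bar\eta$ is non-trivial on the absolute Galois group of $K(\sqrt{b_{j+1}})$.
\end{prop}

\begin{proof}
Let $\chi_0:G_K\to\F_2$ be the character of $K(\sqrt{b_0})/K$. Suppose that the assertion fails. Then $\bar\eta=0$ for every $\psi$ of even level, and $\bar\eta\in\{0,\chi_0\}$ for every $\psi$ of odd level.

Let $\lambda\in\Hom(E[2],\F_2)$ be the non-zero invariant element, so that $\lambda(R_\theta)=1$. For each $j\ge0$, choose $\lambda_j\in H_j$ reducing to $\lambda$. It has level $j$. Since $G_K$ acts trivially on $E[2]$, we have
\[
\sigma\lambda_j\sigma^{-1}-\lambda_j\equiv(\sigma-1)\circ\lambda_j\bmod H_{j+2}\qquad(\sigma\in G_K).
\]
For odd $j$, the splitting field of $T_j/T_{j+2}$ is $\Q(\sqrt{b_0})$. Hence the character attached to $\lambda_j$ is then $\chi_0$.

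Starting from $\psi_0:=\lambda_0$, we construct elements $\psi_j$ of level $j$. Suppose that $\psi_j$ is given. If $j$ is odd and its character is $\chi_0$, we first add $\lambda_j$ to it. In all cases the character is now zero, so the cocycle with values in $H_{j+1}/H_{j+2}$ is a coboundary. Adding a suitable element of $H_{j+1}$, we obtain $\psi_{j+1}$.

All the corrections lie in $H_1$, and they tend to zero. Thus the $\psi_j$ converge to a non-zero Galois-equivariant map $T_E\to T_0$. By Faltings' isogeny theorem \cite{Fal83}, the curves $E$ and $A$ are isogenous. This is a contradiction.
\end{proof}

\section{Twists of rank zero}\label{sec:proofs}

In this section, we prove the results stated in the introduction. We start with two reductions for Theorem \ref{Main2}.

First, we may replace $E$ by an isogenous curve. If every curve related to $E$ by a $2$-power isogeny had full rational $2$-torsion, then every lattice in $T_E\otimes\Q_2$ would be Galois-stable. This is impossible, since complex conjugation is not a scalar. Hence we may assume that $E(\Q)[2]\cong\Z/2\Z$, so that $E$ has the form \eqref{eq:E}.

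Second, we may replace $(E,A)$ by $(E^d,A^d)$ for any fixed $d$. After choosing $d$, we let $S$ consist of $\infty$, the primes dividing $6\theta\bar\theta(\theta-\bar\theta)^2$, and those dividing the discriminant of our integral model of $A$. It then suffices to choose the data in Corollary \ref{Cor:family} so that $\Sel_{2^\infty}(A^D)$ is finite for all the resulting $D$.

\subsection{The case $A(\Q)[2]=0$}

By \cite[Theorem 1.5]{MR10}, the curve $A$ has a twist with trivial $2$-Selmer group. So we may assume that $\Sel_2(A)=0$. Put $L:=\Q(A[2])$. Call a prime $q\notin S$ \emph{silent} if its Frobenius element in $\Gal(L/\Q)$ has order three, or equivalently if $A(\Q_q)[2]=0$. If $D$ is a square at all places of $S$ and all its prime factors are silent, then
\[
\Sel_2(A^D)=\Sel_2(A)=0
\]
by \cite[Corollary 3.4]{MR10}. We arrange this in each of three cases, using parts (3) and (4) of Corollary \ref{Cor:family}.

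(i) Suppose that $\Gal(L/\Q)\cong\mathfrak S_3$ and $K\not\subset L$. Take $\Sigma=\emptyset$. By (3), the primes $p_1,p_2,p_3$ split in the quadratic subfield of $L$. By (4), they do not split completely in $L$. Hence they are silent.

(ii) Suppose that $\Gal(L/\Q)\cong\mathfrak S_3$ and $K\subset L$. Take $\Sigma_1=\Sigma_2=\emptyset$, and let $\Sigma_3$ consist of one silent prime, which necessarily splits in $K$. The primes $p_1,p_2$ are silent as in (i). Applying (3) to a cubic character of $L/K$ shows that $p_3$ is silent.

(iii) Suppose that $L/\Q$ is cyclic. Let each $\Sigma_i$ consist of one silent prime, the one in $\Sigma_3$ being split in $K$. Applying (3) to a cubic character of $L/\Q$ and to its restriction to $G_K$ shows that $p_1,p_2,p_3$ are silent.

This proves Theorem \ref{Main2} when $A(\Q)[2]=0$.

\subsection{The case where $A$ is generic}

We use the notation of \S\ref{sec:descent}. After a twist, we may assume that $A$ has root number $+1$. Every $D$ in Corollary \ref{Cor:family} is a square at all places of $S$, so $A^D$ also has root number $+1$. By Monsky's $2$-parity theorem \cite{Mon96} and Lemma \ref{Lem:corank},
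\begin{equation}\label{eq:even}
s(D)\equiv e(D)\equiv0\bmod2.
\end{equation}
It is therefore enough to ensure that $s(D)\le1$.

The groups $V_i(D)$ are obtained from the groups $V_i[\Sigma]$ by imposing ramified conditions at $p_1,p_2,p_3$. We always let $\Sigma_1$ consist of one neutral prime. By Corollary \ref{Cor:family}(3), the prime $p_1$ is then neutral. We always finish the construction of $\Sigma_2$ with the following \emph{final adjustment}: we add at most one prime so that
\[
\prod_{q\in\Sigma_2}\Bigl(\frac{b_0}q\Bigr)=\prod_{q\in\Sigma_2}\Bigl(\frac{b_1}q\Bigr)=-1.
\]
If a prime is needed, it is neutral or of type $0$ or $1$. After this adjustment, $p_2$ is neutral.

\smallskip
\noindent\emph{Case 1: $K$ is neither $\Q(\sqrt{b_0})$ nor $\Q(\sqrt{b_1})$.}
There is a neutral prime which splits in $K$. Let $\Sigma_3$ consist of it, so that $p_3$ is neutral. By Lemmas \ref{Lem:cut} and \ref{Lem:step}(a), we can add primes to $\Sigma_2$ one at a time until $V_i[\Sigma]=\langle b_i\rangle$ for both $i$. The final adjustment increases the total dimension by at most one. Hence $s(D)\le e(D)\le1$.

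\smallskip
\noindent\emph{Case 2: $K$ is one of these two fields.}
Interchanging $A_0$ and $A_1$ if necessary, we assume that $K=\Q(\sqrt{b_1})$. Take $\psi$ and $j$ from Proposition \ref{Prop:obstruction}, and take $n$ from Proposition \ref{Prop:reciprocity}. Let $i\in\{0,1\}$ be the residue of $j$ modulo $2$. By the Chebotarev density theorem, there is a degree one prime $\fq_0$ of $K$, lying over a prime $q_0\notin S\cup\Sigma_1$, such that
\[
\bar\eta(\Frob_{\fq_0})=1,\qquad\Bigl(\frac{b_{1-i}}{q_0}\Bigr)=1.
\]
Let $\Sigma_3$ consist of $q_0$ and at most one more prime split in $K$, chosen so that $\prod_{q\in\Sigma_3}(\frac{b_0}q)=-1$. Then $b_0$ is a non-residue and $b_1$ is a residue modulo $p_3$. Thus $p_3$ has type $1$.

We build $\Sigma_2$ in two stages. Let $V_{1-i}^*$ be defined as $V_{1-i}[\Sigma]$, but with no conditions at the primes of $\Sigma_3$. Adding a prime of type $1-i$ to $\Sigma_2$ replaces $V_{1-i}^*$ by its subgroup of residues modulo that prime. By Lemma \ref{Lem:cut}, we can thus achieve $V_{1-i}^*=\langle b_{1-i}\rangle$. In particular, $V_{1-i}[\Sigma]=\langle b_{1-i}\rangle$.

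Consider the classes which satisfy the conditions of $V_i[\Sigma]$ outside $\Sigma_3$. By Poitou--Tate duality, their image in $\bigoplus_{q\in\Sigma_3}\Q_q^\times/\Q_q^{\times2}$ is the orthogonal complement of $b_{1-i}$. Since $b_{1-i}$ is a square in $\Q_{q_0}$, this image contains the whole summand at $q_0$. For the same reason, $W_{i,q_0}(q_0)$ contains a class of odd valuation. We therefore find
\[
\beta\in V_i[\Sigma]
\]
which has odd valuation at $q_0$ and is a square at the other prime of $\Sigma_3$, if there is one.

In the second stage, we apply Lemma \ref{Lem:cut} with $U=\langle b_i,\beta\rangle$. This group does not contain $b_{1-i}$, because $\ord_{q_0}\beta$ is odd. By Lemma \ref{Lem:step}(a), we can add primes of type $i$ to $\Sigma_2$ until
\begin{equation}\label{eq:pair}
V_i[\Sigma]=\langle b_i,\beta\rangle,\qquad V_{1-i}[\Sigma]=\langle b_{1-i}\rangle.
\end{equation}
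We then make the final adjustment, and take $D$ and $P$ from Corollary \ref{Cor:family}.

The pair \eqref{eq:pair} has total dimension three. Passing from it to $(V_0(D),V_1(D))$ involves at most two primes which are not neutral, namely $p_3$ and the prime of the final adjustment. Each such prime changes the total dimension by $\pm1$. By \eqref{eq:even}, the prime $p_3$ is the only one, and $e(D)\in\{0,2\}$. If $e(D)=0$, we are done.

Suppose that $e(D)=2$. Then case (b) of Lemma \ref{Lem:step} occurs at $p_3$, so $\beta\in V_i(D)$. We evaluate the left-hand side of \eqref{eq:reciprocity} at $\beta$.
\begin{itemize}
\item At $p_1,p_2,p_3$, at the neutral prime of $\Sigma_1$, and at $\Sigma_3\setminus\{q_0\}$, the valuation of $\beta$ is even.
\item For $q\in\Sigma_2$, we have $P_q=O$ by Corollary \ref{Cor:family}(2).
\item At $q_0$, we have $P_{q_0}=R_\theta$ under the identification $\Q_{q_0}=K_{\fq_0}$. The corresponding term is $\bar\eta(\Frob_{\fq_0})\ord_{q_0}\beta=1$.
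\end{itemize}
The sum is $1$, so $\beta\notin\widetilde V_i(D)$ by Proposition \ref{Prop:reciprocity}. Lemma \ref{Lem:corank} now gives $s(D)\le e(D)-1=1$. This completes the proof of Theorem \ref{Main2}.\qed

\subsection{Ranks over quadratic fields}

\begin{proof}[Proof of Corollary \ref{Main3} and Theorem \ref{Main1}]
Suppose that $E_1$ and $E_2$ have the same rank over all but finitely many quadratic fields. Since
\[
\rank E_i(\Q(\sqrt D))=\rank E_i(\Q)+\rank E_i^D(\Q),
\]
the difference $\rank E_1^D(\Q)-\rank E_2^D(\Q)$ is a constant for all but finitely many square-free $D$. Every elliptic curve over $\Q$ has infinitely many twists of rank zero, by modularity and \cite{OS98}. Applying this to both curves shows that the constant is zero. Hence the conclusion of Theorem \ref{Main2} fails for $(E_1,E_2)$ and for $(E_2,E_1)$.

If exactly one of the curves has a rational point of order two, they are not isogenous. Theorem \ref{Main2} then applies with that curve as $E$, which is a contradiction. This proves Corollary \ref{Main3}.

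If $E_1$ is generic, it follows that $E_2(\Q)[2]\neq0$. Were the curves not isogenous, Theorem \ref{Main2} would apply to $(E,A)=(E_2,E_1)$. This proves Theorem \ref{Main1}.
\end{proof}

\section{An example}\label{sec:example}

In this section, we illustrate Theorem \ref{Main2} with a pair of curves that root numbers cannot distinguish.

\begin{exa}
Let $A$ be the curve
\[
y^2=x(x^2+x+2).
\]
Here $b_0=2$ and $b_1=-7$, so $A$ is generic. Put $E:=A^{57}$. The curves are not isogenous, since only $E$ has bad reduction at $19$.

The root number of $A^D$ depends only on the square classes of $D$ in $\R$, $\Q_2$ and $\Q_7$. Indeed, the local root number at any other prime $p$ is the Hilbert symbol $(-1,D)_p$, and the product formula applies. Since $57$ is a square in these three fields, $E^D$ and $A^D$ have the same root number for every $D$.

We have $K=\Q(\sqrt{-7})$, so this pair belongs to Case 2. Let $\psi\in H_0$ be induced by the isomorphism $E\cong A$ over $\Q(\sqrt{57})$. Then $\sigma\psi\sigma^{-1}-\psi=(\chi_{57}(\sigma)-1)\psi$. Hence $\psi$ has level $1$, and $\bar\eta$ is the character of $K(\sqrt{57})/K$. We can take $q_0=23$, because
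\[
\Bigl(\frac{-7}{23}\Bigr)=\Bigl(\frac2{23}\Bigr)=1,\qquad\Bigl(\frac{57}{23}\Bigr)=-1.
\]
Theorem \ref{Main2} gives $\gg Z^{1/2}(\log Z)^{-C}$ square-free $D$ with $|D|\le Z$ for which $A^D(\Q)$ is finite and $A^{57D}(\Q)$ is infinite. For these $D$, the $2^\infty$-Selmer group of $A^{57D}$ has corank at least two.
\end{exa}

\end{document}
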